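\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Add}{Add}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\game}{\mathbf G}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\PII}{\mathrm{PII}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
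\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\val}[2]{#1\langle #2\rangle}

\title[Countable cofinalities without new reals]{Making prescribed regular cardinals $\omega$-cofinal without adding reals and with the least collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a regular cardinal $\theta$ and a nonempty set $\cK$ of regular cardinals strictly between $\omega_1$ and $\theta$, we construct in $\ZFC$ a stationary set preserving forcing that collapses the cardinals in that interval and changes to $\omega$ the cofinality of exactly the members of $\cK$. If $\min\cK>2^{\aleph_0}$, which is a necessary condition, the forcing adds no reals and is even subcomplete. It is $\theta$-c.c.\ as soon as there is any outer model of $\CH$ in which $\theta=\omega_2$ and the members of $\cK$ are $\omega$-cofinal. In particular it is $\theta$-c.c.\ for $\theta=(2^{\sup\cK})^+$. This sharpens a theorem of De Bondt and Veli\v{c}kovi\'c, and removes both $\GCH$ and the inaccessible cardinal from Jensen's solution of the extended Namba problem.
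\end{abstract}

\subsection*{Acknowledgements}
Several ideas in this note come from earlier work. Forcing with statements that can be satisfied in a collapse goes back to Jensen's $\cL$-forcing \cite{jensen}; see also \cite{as,kv,lau}. Propositions~\ref{p:cof} and~\ref{p:reals} are relatives of the tree-thinning arguments of Foreman and Magidor \cite{fm} and of Rubin and Shelah \cite{rs}. The way we prove them, by checking consistency in a hull in which a countable model is cofinal, is modelled on Jensen's proof that Namba forcing is subcomplete under $\CH$.

\section{Preliminaries}

A forcing is \emph{ssp} if it preserves stationary subsets of $\omega_1$. Namba forcing \cite{namba} is ssp, makes $\omega_2$ $\omega$-cofinal, and under $\CH$ adds no reals. Two theorems extend it to an arbitrary set $\cK$ of regular cardinals above $\omega_1$.

Jensen \cite{enp} (see \cite[Section 2]{fuchs} for the statement) assumed that $\cK\subseteq\theta$, that $\theta$ is inaccessible and that $\GCH$ holds below $\theta$. He obtained a subcomplete $\theta$-c.c.\ forcing that makes $\theta$ the new $\omega_2$ and makes exactly the members of $\cK$ $\omega$-cofinal. His method also covers various accessible $\theta$ under instances of $\GCH$ \cite{jensen}. Further variants of the problem were treated by Lau \cite{lau}.

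De Bondt and Veli\v{c}kovi\'c \cite[Theorem 4.9]{dbv} obtained, in $\ZFC$ alone, an ssp forcing that makes exactly the members of $\cK$ $\omega$-cofinal. Their forcing adds reals, and its new $\omega_2$ is $(2^{<\mu})^+$ for a regular $\mu>2^{2^{\sup\cK}}$.

Our main result, Theorem~\ref{t:main}, needs no hypothesis, avoids new reals whenever this is possible, and reaches every value of $\omega_2$ that an extension satisfying $\CH$ can reach. The forcing of \cite{dbv} has the additional property of being \emph{strongly} ssp, which we do not claim for ours.

\begin{notation}\label{n:fix}
The following objects stay fixed.
\begin{enumerate}
\item $\theta\ge\omega_2$ is a regular cardinal and $\cK$ is a set of regular cardinals $\kappa$ with $\omega_1<\kappa<\theta$.
\item $\lambda=\sup(\cK\cup\{\omega\})$.
\item $\cK^*$ is the class of infinite cardinals whose cofinality lies in $\cK\cup\{\omega\}$.
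\end{enumerate}
\end{notation}

\begin{notation}
By $\chi$ we denote a regular cardinal that is large relative to the objects under discussion. Elementary submodels of $H_\chi$ are assumed to contain $\cK$, $\theta$ and, once it is defined, our forcing. An \emph{outer model} is a transitive model of $\ZFC$ that contains $V$ and has the same ordinals; the reader may take this to mean a generic extension. A \emph{collapse} is a generic extension in which $H_\chi^V$ is countable. Unless we say otherwise, $\omega_1$, $H_\chi$ and $\cK^*$ are those of $V$.
\end{notation}

If $X\prec H_\chi$ and $u\in B\in X$, then
\[\Hull(X,u)=\{f(u): f\in X\text{ is a function on }B\}\]
is an elementary submodel of $H_\chi$ containing $X\cup\{u\}$. We use a standard fact about it (compare \cite[Lemma 4.6]{dbv}).

\begin{lemma}\label{l:hull}
If $\kappa\in X$ is regular and $|B|<\kappa$, then $X\cap\kappa$ is cofinal in $\Hull(X,u)\cap\kappa$.
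\end{lemma}

\begin{proof}
For every function $f\in X$ on $B$ we have $\sup(\ran(f)\cap\kappa)\in X\cap\kappa$.
\end{proof}

\section{Games}

The generic object will look like a generic for the Levy collapse of the cardinals below $\theta$ to $\omega_1$, except that for $\kappa\in\cK$ the first $\omega$ values of the $\kappa$-th surjection are cofinal in $\kappa$. Conditions will be statements about this object, coded by trees. A game decides which statements are allowed.

\subsection{Labelled trees}

\begin{definition}
An \emph{assignment} is a partial function $x$ on $\theta\times\omega_1$ with $x(\mu,i)<\mu$ for all $(\mu,i)\in\dom(x)$. We view it as a set of triples. Let $\supp(x)$ be the set of first coordinates of these triples, let $x\rest\gamma$ be the restriction of $x$ to $\gamma\times\omega_1$, and let
\[\val{x}{\mu}=\{x(\mu,n): n<\omega,\ (\mu,n)\in\dom(x)\}.\]
We call $x$ \emph{cofinal} if $\val{x}{\kappa}$ is cofinal in $\kappa$ for every $\kappa\in\cK\cap\supp(x)$, and \emph{total} if its domain is $(\theta\setminus\{0\})\times\omega_1$.
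\end{definition}

Cofinal assignments will usually exist only in outer models. If two cofinal assignments agree on their common domain, their union is cofinal. In a collapse, every finite or cofinal assignment extends to a total cofinal one.

\begin{definition}
A \emph{labelled tree} is a nonempty set $T\in V$ of finite sequences, closed under initial segments, together with a map $\ell\in V$ from $T$ to the finite assignments such that $\ell(\emptyset)=\emptyset$ and $s\subseteq t$ implies $\ell(s)\subseteq\ell(t)$. Subtrees carry the restricted labelling, and $\supp(T)=\bigcup_{t\in T}\supp(\ell(t))$.

An assignment $x$ \emph{satisfies} $T$, in symbols $x\models T$, if $T$ has an infinite branch all of whose labels are contained in $x$. A \emph{solution} of $T$ is a cofinal assignment that satisfies $T$.
\end{definition}

Satisfaction says that a certain tree is ill-founded, so it is absolute between outer models containing $x$. We need three constructions.
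\begin{itemize}
\item For a finite assignment $a$, the tree $[a]$ has the single branch $(0,0,\dots)$, and its nonempty nodes are labelled $a$.
\item For a set $D$ of labelled trees, the nonempty nodes of $\bigvee D$ are the sequences $(T)^\frown t$ with $t\in T\in D$. Such a node has the label of $t$.
\item Let $(T_n:n<\omega)$ be labelled trees. A node of length $m$ of $\bigwedge_nT_n$ is given by nodes $t_n\in T_n$ $(n<m)$ of length $m$ whose labels have an assignment as their union. Its $k$-th entry, for $1\le k\le m$, is $(t_n\rest k:n<k)$, and its label is that union. Finite conjunctions are obtained by repeating a tree.
\end{itemize}
Thus $x\models[a]$ iff $a\subseteq x$, while $\bigvee$ and $\bigwedge$ act as disjunction and conjunction.

\begin{definition}
Let $T\in Y\prec H_\chi$. An assignment $x$ is a \emph{$Y$-solution} of $T$ if
\begin{itemize}
\item $x\subseteq Y$,
\item $x\models T$ is witnessed by a branch all of whose nodes lie in $Y$,
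\item $\val{x}{\kappa}$ is cofinal in $Y\cap\kappa$ for every $\kappa\in\cK\cap\supp(x)$.
\end{itemize}
\end{definition}

For $Y=H_\chi$ this is just a solution. If $D\in Y$, a $Y$-solution of a member of $D\cap Y$ is a $Y$-solution of $\bigvee D$. If $(T_n:n<\omega)\in Y$, the $Y$-solutions of $\bigwedge_nT_n$ are the common $Y$-solutions of the trees $T_n$.

\subsection{The consistency game}

\begin{definition}
Let $T$ be a labelled tree. A \emph{position} of the game $\game(T)$ is a pair $(t,a)$, where $t\in T$ and $a\supseteq\ell(t)$ is a finite assignment. The game starts at $(\emptyset,\emptyset)$. A round played at position $(t,a)$ goes as follows.
\begin{itemize}
\item $\PI$ plays a function $h$ on the finite set $\cK\cap\supp(a)$ such that $h(\kappa)<\kappa$ for all $\kappa\in\dom(h)$.
\item $\PII$ answers with a position $(t',a')$ such that $t\subsetneq t'$, $a\subseteq a'$ and $\val{a'}{\kappa}\not\subseteq h(\kappa)$ for all $\kappa\in\dom(h)$.
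\end{itemize}
$\PII$ wins if she is able to answer in every round. We call $T$ \emph{consistent} if $\PII$ has a winning strategy.
\end{definition}

\begin{lemma}[Reflection lemma]\label{l:refl}
Let $T\in Y\prec H_\chi$ with $Y\in V$. The case $Y=H_\chi$ is allowed.
\begin{enumerate}
\item If $T$ has a $Y$-solution in some outer model, then $T$ is consistent.
\item Suppose that $T$ is consistent and that $W$ is an outer model in which $Y\cap\kappa$ has a countable cofinal subset for every $\kappa\in\cK\cap Y$. Then $W$ contains a $Y$-solution of $T$ that is countable in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define ranks in $V$ as usual: a position has rank at most $\rho$ if $\PI$ has a move there to which every answer has rank less than $\rho$. The rank function belongs to $Y$. Suppose that $T$ is not consistent. Then the initial position has a rank, for otherwise $\PII$ wins by keeping to unranked positions.

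Let $x$ be a $Y$-solution, witnessed by the branch $b$. Call a position $(t,a)$ \emph{correct} if $t\subseteq b$ and $a\subseteq x$. The initial position is correct, and all correct positions lie in $Y$. Take a correct position of least rank. By elementarity, its rank is witnessed by a move $h\in Y$. For $\kappa\in\dom(h)$ we have $h(\kappa)\in Y\cap\kappa$, so $\val{x}{\kappa}\not\subseteq h(\kappa)$. Hence $h$ has a correct answer. This answer has smaller rank, a contradiction.

(2) Take a winning strategy in $Y$. In $W$, choose for each $\kappa\in\cK\cap Y$ an increasing cofinal sequence $(\nu^\kappa_n:n<\omega)$ in $Y\cap\kappa$. Let $\PI$ play $h(\kappa)=\nu_n^\kappa$ in round $n$, and let $\PII$ follow the strategy. By induction every finite part of this run is in $Y$. If $(t_n,a_n)$ are the positions reached, then $\bigcup_na_n$ is a $Y$-solution, witnessed by $\bigcup_nt_n$.
\end{proof}

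In particular, $T$ is consistent iff it has a solution in some outer model, iff it has one in every collapse.

\begin{corollary}\label{c:small}
Every consistent tree $T$ has a consistent subtree of size at most $\lambda_T=\sup\big((\cK\cap\supp(T))\cup\{\omega\}\big)$.
\end{corollary}

\begin{proof}
Choose $Y\prec H_\chi$ of size $\lambda_T$ with $\lambda_T\cup\{T\}\subseteq Y$. In a collapse, take a $Y$-solution of $T$. Its restriction to $\supp(T)\times\omega_1$ is a solution of $T\cap Y$.
\end{proof}

\section{The multiple Namba collapse}

\begin{definition}
The conditions of $\bbP=\bbP(\cK,\theta)$ are the consistent labelled trees $p\subseteq\lambda^{<\omega}$. For a condition $q$ and any labelled tree $T$, we write $q\le T$ if in every generic extension every solution of $q$ satisfies $T$. This relation preorders $\bbP$.
\end{definition}

By Corollary~\ref{c:small}, every consistent tree $T$ has a subtree that is isomorphic to a condition, and this condition is $\le T$. It follows that conditions $p$ and $q$ are compatible iff $p\wedge q$ is consistent, that is, iff they have a common solution in some outer model. Every $[a]$ is a condition.

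For $X\prec H_\chi$, a filter $F$ on $\bbP\cap X$ is \emph{$X$-generic} if it meets every dense subset of $\bbP$ that belongs to $X$. We then put $g_F=\bigcup\{a:[a]\in F\}$.

\begin{lemma}\label{l:generic}
Let $X\prec H_\chi$ and let $F$ be an $X$-generic filter, both possibly in an outer model. Then $g_F$ is an assignment, defined at all $(\mu,i)\in X\cap(\theta\times\omega_1)$ with $\mu>0$, and it is an $X$-solution of every $p\in F$.
\end{lemma}

\begin{proof}
If $[a]$ and $[a']$ are compatible, then $a\cup a'$ is a function. So $g_F$ is an assignment, and clearly $g_F\subseteq X$. For $t\in p$, let $p_t$ be the subtree of nodes comparable with $t$. We claim that:
\begin{enumerate}[label=(\alph*)]
\item $\{[a]:(\mu,i)\in\dom(a)\}$ is predense whenever $0<\mu<\theta$ and $i<\omega_1$;
\item $\{[a]:\val{a}{\kappa}\not\subseteq\nu\}$ is predense whenever $\nu<\kappa\in\cK$;
\item if $p_t\in\bbP$, then $\{p_s\in\bbP: s\text{ is an immediate successor of }t\}$ is predense below $p_t$.
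\end{enumerate}
Indeed, let $q$ be a condition, with $q\le p_t$ in case (c). A total solution of $q$ in a collapse satisfies some member of the set in question, and that member is compatible with $q$.

Now (a) gives the domain of $g_F$, and (b) shows that $\val{g_F}{\kappa}$ is cofinal in $X\cap\kappa$ for $\kappa\in\cK\cap X$. For $p\in F$, (c) yields a branch of $p$ whose nodes $t$ lie in $X$ and satisfy $p_t\in F$. Since $p_t\le[\ell(t)]$, the labels along this branch are contained in $g_F$.
\end{proof}

\begin{corollary}\label{c:generic}
Let $G\subseteq\bbP$ be $V$-generic and $g=g_G$. Then $g$ is a total cofinal assignment and $G=\{p\in\bbP:g\models p\}$. In particular every $\kappa\in\cK$ has cofinality $\omega$ in $V[G]$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:generic} with $X=H_\chi$. If $g\models p$, then $g$ witnesses that $p$ is compatible with every member of $G$, so $p\in G$.
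\end{proof}

Consequently, for every consistent tree $T$ some condition forces $\dot g\models T$. As a special case, if $D_n\subseteq\bbP$ and $\bigwedge_n\bigvee D_n$ is consistent, then some condition forces that $\dot G$ meets every $D_n$. This takes the place of fusion.

\begin{lemma}[Fusion lemma]\label{l:fusion}
Let $X\prec Y\prec H_\chi$ be such that $X\cap\kappa$ is cofinal in $Y\cap\kappa$ for every $\kappa\in\cK\cap X$. Let $(D_n:n<\omega)\in Y$ be a sequence of subsets of $\bbP$, and suppose that some $X$-generic filter meets every $D_n$. Then some condition forces that $\dot G$ meets every $D_n$.
\end{lemma}

\begin{proof}
Let $F$ be such a filter. By Lemma~\ref{l:generic} and the hypothesis on $X$ and $Y$, the assignment $g_F$ is a $Y$-solution of every member of $F$. Hence it is a $Y$-solution of $\bigwedge_n\bigvee D_n$, and this tree is consistent by the Reflection lemma.
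\end{proof}

\begin{proposition}\label{p:cof}
Let $\tau\notin\cK$ be an uncountable regular cardinal. Then $\bbP$ forces $\cf(\tau)>\omega$, and it preserves every stationary set $S\subseteq\tau$ of ordinals of cofinality $\omega$. In particular $\bbP$ is ssp.
\end{proposition}

\begin{proof}
Let $p\in\bbP$, let $\dot f$ name a function from $\omega$ to $\tau$, and let $\dot C$ name a closed unbounded subset of $\tau$. It suffices to find $\beta\in S$ and a condition forcing $p\in\dot G$, $\ran(\dot f)\subseteq\beta$ and $\beta\in\dot C$.

Fix a sequence $(s_\beta:\beta\in S)$ of cofinal maps $s_\beta:\omega\to\beta$. Choose $Z\prec H_\chi$ containing all these objects and such that $\beta=Z\cap\tau\in S$. Let $X_0\prec Z$ be countable, containing the same objects and all values of $s_\beta$. Given $X_n$, choose a countable $X_{n+1}\prec Z$ with
\[X_n\cup\big(\Hull(X_n,\beta)\cap\beta\big)\subseteq X_{n+1}.\]
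Put $X=\bigcup_nX_n$ and $Y=\Hull(X,\beta)$. Then $Y\cap\beta=X\cap\beta=X\cap\tau$.

Let $\kappa\in\cK\cap X$. If $\kappa<\tau$, then $\kappa<\beta$, so $X\cap\kappa=Y\cap\kappa$. If $\kappa>\tau$, then $X\cap\kappa$ is cofinal in $Y\cap\kappa$ by Lemma~\ref{l:hull}. So $X$ and $Y$ are as in the Fusion lemma. Let
\[D_n=\{q\le p: q\Vdash \dot f(n)<\beta\text{ and }\dot C\cap[s_\beta(n),\beta)\ne\emptyset\}.\]
The sequence $(D_n:n<\omega)$ belongs to $Y$. Take an $X$-generic filter $F\ni p$. Some $q\le p$ in $F$ decides both $\dot f(n)$ and $\min(\dot C\setminus s_\beta(n))$. These values lie in $X\cap\tau\subseteq\beta$, so $q\in D_n$. The Fusion lemma now gives the required condition.
\end{proof}

\begin{corollary}\label{c:thin}
Let a consistent tree $T$ be the union of an increasing sequence $(T_\alpha:\alpha<\eta)$ of subtrees, where $\eta$ is a limit ordinal and $\cf(\eta)\notin\cK\cup\{\omega\}$. Then some $T_\alpha$ is consistent.
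\end{corollary}

\begin{proof}
Take a generic $G$ with $g\models T$. As $\eta$ has uncountable cofinality in $V[G]$, a witnessing branch lies in some $T_\alpha$.
\end{proof}

\begin{proposition}\label{p:reals}
The following are equivalent.
\begin{enumerate}
\item Every member of $\cK$ is greater than $2^{\aleph_0}$.
\item $\bbP$ adds no reals.
\item In some outer model with the same reals, all members of $\cK$ are $\omega$-cofinal.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. Let $p\in\bbP$ and let $\dot r$ name an element of $2^\omega$. Take a countable $X\prec H_\chi$ containing $p$ and $\dot r$, and an $X$-generic filter $F\ni p$. Let $r\in2^\omega$ be the real given by the decisions that $F$ makes about $\dot r$. By (1) and Lemma~\ref{l:hull}, the Fusion lemma applies to $X$, to $Y=\Hull(X,r)$ and to the sets $D_n=\{q\le p:q\Vdash\dot r(n)=r(n)\}$. So some condition forces $p\in\dot G$ and $\dot r=r$.

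$(2)\Rightarrow(3)$ follows from Corollary~\ref{c:generic}.

$(3)\Rightarrow(1)$. Suppose that $\kappa\in\cK$ and that $(r_\alpha:\alpha<\kappa)\in V$ are distinct reals. If $c:\omega\to\kappa$ is cofinal, then $c\notin V$, so the real coding $(r_{c(n)}:n<\omega)$ is not in $V$.
\end{proof}

\begin{proposition}\label{p:CH}
For $0<\mu<\theta$, the forcing $\bbP$ forces that every $f:\omega\to\mu$ is of the form $n\mapsto g(\mu,i+n)$ for some $i<\omega_1$. Hence $\bbP$ forces $\CH$ and $|\mu|\le\aleph_1$.
\end{proposition}

\begin{proof}
Let $p\in\bbP$ and let $\dot f$ name such a function. For $i<\omega_1$ put
\[T_i=\bigwedge_n\bigvee\big\{q\wedge[\{(\mu,i+n,\alpha)\}]: q\le p,\ \alpha<\mu,\ q\Vdash\dot f(n)=\alpha\big\}.\]
If $g\models T_i$, then $p\in G$ and $\dot f^G(n)=g(\mu,i+n)$ for all $n$. So we only need one $T_i$ to be consistent.

Let $G\ni p$ be generic. In $V[G]$, choose conditions $q_n\le p$ in $G$ deciding $\dot f(n)$, and branches witnessing $g\models q_n$. The labels on these branches have a countable union. Since $\omega_1$ is preserved, there is an infinite $i<\omega_1$ such that this union is undefined at all $(\mu,i+n)$. Change the value of $g$ at $(\mu,i+n)$ to $\dot f^G(n)$, for every $n$. The result is a solution of $T_i$.
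\end{proof}

\section{The new $\omega_2$}

By Proposition~\ref{p:CH}, the new $\omega_2$ is at least $\theta$. The next proposition says that $\bbP$ preserves $\theta$ if any extension with small countable powers does. That extension may collapse $\omega_1$, and may make further cardinals $\omega$-cofinal.

\begin{proposition}\label{p:univ}
The following are equivalent.
\begin{enumerate}
\item $\bbP$ is $\theta$-c.c.
\item Some condition forces that $\theta$ is a cardinal.
\item Some outer model satisfies that $\CH$ holds, $\theta=\omega_2$, and all members of $\cK$ are $\omega$-cofinal.
\item Some outer model satisfies that $\theta$ is regular, $|\mu|^{\aleph_0}<\theta$ for all $\mu<\theta$, and all members of $\cK$ are $\omega$-cofinal.
\end{enumerate}
\end{proposition}

\begin{proof}
The implications $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ are clear, and $(2)\Rightarrow(3)$ follows from the previous section.

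Let $W$ witness (4), and let $(p_\xi:\xi<\theta)\in V$ be a sequence of conditions. By the Reflection lemma, we can choose in $W$ a countable solution $x_\xi$ of each $p_\xi$. The $\Delta$-system lemma for $\theta$ many countable sets holds in $W$, so $\theta$ many of the sets $\dom(x_\xi)$ form a $\Delta$-system. Its root is a countable subset of $\mu\times\omega_1$ for some $\mu<\theta$, so in $W$ there are fewer than $\theta$ assignments on the root. Hence there are $\xi\neq\eta$ such that $x_\xi\cup x_\eta$ is an assignment. It is a common solution of $p_\xi$ and $p_\eta$. By the Reflection lemma again, these conditions are compatible in $V$.
\end{proof}

We next give a sufficient condition in terms of cardinal arithmetic.

\begin{proposition}\label{p:arith}
Suppose that $\mu^\nu<\theta$ whenever $\mu,\nu\in\cK^*\cap\theta$ and $\nu\le\lambda$. Then $\bbP$ is $\theta$-c.c.
\end{proposition}

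\begin{proof}
Let $\cA$ be a maximal antichain. Choose $N\prec H_\chi$ with $\cA\in N$ such that $\xi=N\cap\theta$ is an ordinal below $\theta$ of cofinality $\omega_1$ and $|N|=|\xi|$. Every element of $N$ of size less than $\theta$ is a subset of $N$. We show that every condition is compatible with a member of $\cA\cap N$, so that $\cA\subseteq N$.

\medskip\noindent\underline{Step 1}: if $T$ is consistent and $\supp(T)\subseteq\xi$, there is a condition $r\in N$ with $r\le T$.

For a set $B$ of triples, let $T^B=\{t\in T:\ell(t)\subseteq B\}$. Let $B_\gamma$ be the set of all $(\mu,i,\alpha)$ with $\alpha<\mu<\gamma$ and $i<\omega_1$. By Corollary~\ref{c:thin}, the tree $T^{B_\gamma}$ is consistent for some infinite $\gamma<\xi$. Among the infinite $B\subseteq B_\gamma$ such that $B\in N$ and $T^B$ is consistent, choose one of least size $\mu$. Then $\mu<\xi$. Moreover $\mu\in\cK^*$. Otherwise we could enumerate $B$ in type $\mu$ by a bijection in $N$ and apply Corollary~\ref{c:thin} to the infinite proper initial segments, all of which belong to $N$.

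Now let $S$ be a consistent subtree of $T^B$ of least size $\nu$. We have $\nu\le\min(\lambda,\gamma)$ by Corollary~\ref{c:small}, and $\nu\in\cK^*$ by Corollary~\ref{c:thin}. The set of conditions $r\subseteq\nu^{<\omega}$ with all labels contained in $B$ belongs to $N$ and has size at most $\mu^\nu<\theta$. So it is a subset of $N$. It contains an isomorphic copy of $S$, which is as required.

\medskip\noindent\underline{Step 2}: given $p\in\bbP$, we project $p$ to the coordinates below $\xi$.

Choose models $Y_n\prec H_\chi$ of size $|\xi|$ with $N\cup\{p\}\subseteq Y_0$ and $Y_n\cup\{Y_n\}\subseteq Y_{n+1}$, and put $Y=\bigcup_nY_n$. Since $\xi\notin\cK$, every $\kappa\in(\cK\cap Y)\setminus\xi$ is a regular cardinal above $|\xi|$. For such $\kappa$, the ordinals $\nu_n^\kappa=\sup(Y_n\cap\kappa)$ therefore belong to $Y\cap\kappa$, and they are cofinal in $Y\cap\kappa$.

Put $(t_0,a_0)=(\emptyset,\emptyset)$. Let $T$ consist of the sequences $((t_1,a_1),\dots,(t_m,a_m))$ of positions of $\game(p)$ that lie in $Y$ and satisfy, for all $n<m$,
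\[t_n\subsetneq t_{n+1},\qquad a_n\subseteq a_{n+1},\qquad \val{a_{n+1}}{\kappa}\not\subseteq\nu_n^\kappa\ \text{ for all }\kappa\in(\cK\cap\supp(a_n))\setminus\xi.\]
Label such a node by $a_m\rest\xi$. If $x$ is a $Y$-solution of $p$ in a collapse, then finite pieces of $x$ and of its witnessing branch form a branch of $T$, so $x\rest\xi\models T$. Also $x\rest\xi$ is cofinal, because $\xi\subseteq Y$. Hence $T$ is consistent.

\medskip\noindent\underline{Step 3}: we find $q\in\cA\cap N$ compatible with $p$.

By Step 1, take $r\in N$ with $r\le T$. By elementarity, some $q\in\cA\cap N$ is compatible with $r$. In a collapse, let $z$ be an $N$-solution of $r\wedge q$. Then $\supp(z)\subseteq\xi$, and $z$ is cofinal because $\xi\subseteq N$. So $z$ is a solution of $r$, and therefore $z\models T$, say by the branch $((t_n,a_n):n\geq 1)$.

Put $x=z\cup\bigcup_na_n$. Since $a_n\rest\xi\subseteq z$, this is an assignment with $x\rest\xi=z$. It is contained in $Y$, and it satisfies both $p$ and $q$ by branches with nodes in $Y$. Let $\kappa\in\cK\cap\supp(x)$. Then $\val{x}{\kappa}$ is cofinal in $Y\cap\kappa$: if $\kappa<\xi$ this holds because $z$ is cofinal, and if $\kappa>\xi$ it holds by the definition of $T$. So $x$ is a $Y$-solution of $p\wedge q$, and $p$ and $q$ are compatible.
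\end{proof}

We collect what has been proved.

\begin{theorem}\label{t:main}
Let $\theta\ge\omega_2$ be regular, let $\cK$ be a set of regular cardinals strictly between $\omega_1$ and $\theta$, and let $\lambda=\sup(\cK\cup\{\omega\})$.
\begin{enumerate}
\item $\bbP(\cK,\theta)$ is ssp, forces $\CH$, and forces $|\mu|\le\aleph_1$ for all $\mu<\theta$.
\item It gives cofinality $\omega$ to the members of $\cK$ and to no other uncountable regular cardinal. The other uncountable regular cardinals below $\theta$ get cofinality $\omega_1$.
\item It adds no reals if and only if all members of $\cK$ exceed $2^{\aleph_0}$. If this condition fails, every extension making all members of $\cK$ $\omega$-cofinal has a new real.
\item It is $\theta$-c.c., and so makes $\theta$ the new $\omega_2$, if and only if some outer model of $\CH$ has $\omega_2=\theta$ and makes all members of $\cK$ $\omega$-cofinal.
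\item It is $\theta$-c.c.\ in each of the following cases:
\begin{itemize}
\item $\theta=(2^\lambda)^+$;
\item $\theta=(2^{<\lambda})^+$ and $\cf(\lambda)\notin\cK\cup\{\omega\}$;
\item $\theta$ is inaccessible.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1)--(4) are Corollary~\ref{c:generic} and Propositions~\ref{p:cof}, \ref{p:reals}, \ref{p:CH} and~\ref{p:univ}. For (5) we check the hypothesis of Proposition~\ref{p:arith}. This is immediate in the first and third cases.

In the second case, let $\mu,\nu\in\cK^*\cap\theta$ with $\nu\le\lambda$. Then $\nu<\lambda$, as $\lambda\notin\cK^*$. Also $\mu\le2^\rho$ for some $\rho<\lambda$, since otherwise $\mu=2^{<\lambda}$ would have cofinality $\cf(\lambda)$. So $\mu^\nu\le2^{<\lambda}$.
\end{proof}

For extensions without new reals, the single forcing $\bbP(\cK,\theta)$ thus achieves everything that is achievable.

\begin{corollary}
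Let $\cK\ne\emptyset$. Suppose that in some outer model with the same reals, $\theta=\omega_2$ and all members of $\cK$ are $\omega$-cofinal. Then $\bbP(\cK,\theta)$ is a $\theta$-c.c.\ ssp forcing that adds no reals, makes $\theta$ the new $\omega_2$, and makes exactly the members of $\cK$ $\omega$-cofinal.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:reals}, $2^{\aleph_0}<\min\cK<\theta$ in $V$. So the given model satisfies $\CH$, and Theorem~\ref{t:main} applies.
\end{proof}

\section{An application to the possible patterns of cofinalities}

Under suitable hypotheses on $V$, the criterion in Theorem~\ref{t:main}(4) becomes explicit, and it also constrains extensions in which $\CH$ fails. We use the following result. Its first conclusion is due to Shelah \cite[Chapter VII, 4.9]{shelah}; for the other two see Cummings \cite{cummings}.

\begin{fact}\label{f:sc}
Let $\mu$ be a cardinal and let $W$ be an outer model in which $\cf(\mu)=\omega$ and $(\mu^+)^V=\omega_2$. Then $\mu$ is singular in $V$, $\square_\mu$ fails in $V$, and $W$ is not a $\mu^+$-c.c.\ generic extension of $V$.
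\end{fact}

\begin{corollary}\label{c:sch}
Assume either $\GCH$, or $\SCH$ together with $2^\kappa<\theta$ for all $\kappa\in\cK\cup\{\omega\}$. The following are equivalent.
\begin{enumerate}
\item $\bbP(\cK,\theta)$ is $\theta$-c.c.
\item Some $\theta$-c.c.\ forcing makes $\theta=\omega_2$ and makes all members of $\cK$ $\omega$-cofinal.
\item $\theta$ is not the successor of a cardinal whose cofinality lies in $\cK\cup\{\omega\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} gives $(1)\Rightarrow(2)$, and Fact~\ref{f:sc} gives $(2)\Rightarrow(3)$.

Assume (3). Then $\GCH$ implies the second hypothesis, so we may assume the latter. We use the computation of powers under $\SCH$ from \cite[Theorem 5.22]{jech}. Let $\mu,\nu\in\cK^*\cap\theta$ with $\nu\le\lambda$. We have $\mu^\nu\le\max(\mu^+,2^\nu)$, and $\mu^+<\theta$ by (3). So by Proposition~\ref{p:arith} it suffices to see that $2^\nu<\theta$.

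This is clear unless $\nu=\lambda\notin\cK\cup\{\omega\}$. In that case $\lambda$ is singular, and $2^{<\lambda}<\theta$ because $\theta$ is regular. Either $2^\lambda=2^{<\lambda}$, or else $2^\lambda=(2^{<\lambda})^+$ and $\cf(2^{<\lambda})=\cf(\lambda)$. In the second situation $2^{<\lambda}\in\cK^*$, so $2^\lambda<\theta$ by (3).
\end{proof}

Over $L$, no restriction on the forcing is needed. In the next statement we drop the standing assumptions on $\cK$ and $\theta$.

\begin{corollary}\label{c:L}
Assume $V=L$. Let $\cK$ be a set of uncountable regular cardinals and let $\theta$ be an ordinal. The following are equivalent.
\begin{enumerate}
\item In some $\omega_1$-preserving generic extension, $\theta=\omega_2$ and $\cK$ is the set of uncountable regular cardinals of $L$ that have become $\omega$-cofinal.
\item $\theta\ge\omega_2$ is regular, $\cK\subseteq(\omega_1,\theta)$, and $\theta$ is not the successor of a cardinal whose cofinality lies in $\cK\cup\{\omega\}$.
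\end{enumerate}
When these hold, the ssp forcing $\bbP(\cK,\theta)$ witnesses \textup{(1)} and adds no reals.
\end{corollary}

\begin{proof}
Assume (1). By Jensen's covering lemma, a countable cofinal subset of $\kappa\in\cK$ is covered by a constructible subset of $\kappa$ of order type less than $\theta$. Since $\kappa$ is regular in $L$, this gives $\kappa<\theta$. The last clause of (2) follows from Fact~\ref{f:sc}, as $\square_\mu$ holds in $L$. The converse follows from Corollary~\ref{c:sch} and Theorem~\ref{t:main}.
\end{proof}

One might hope to replace the criterion in Theorem~\ref{t:main}(4) by an arithmetical one valid in $\ZFC$. This is impossible.

\begin{proposition}
Assume $\GCH$. There are cofinality preserving generic extensions $V_1$ and $V_2$ with the same cardinal exponentiation such that $\bbP(\{\omega_2\},\omega_4)$, as defined in the respective model, is $\omega_4$-c.c.\ in $V_1$ and collapses $\omega_4$ over $V_2$.
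\end{proposition}

\begin{proof}
Put $\kappa=\omega_2$ and $\theta=\omega_4$. Let $G$ be generic for $\bbP(\{\kappa\},\theta)$. By Theorem~\ref{t:main}, $V[G]$ has no new reals and satisfies $\CH$ and $\theta=\omega_2$. Force over $V[G]$ with countable partial functions from $\theta$ to $2$, adding $h:\theta\to2$. The model $W=V[G][h]$ still satisfies $\CH$ and $\theta=\omega_2$.

We claim that $h$ is $V$-generic for $\Add(\omega_1,\theta)^V$. A maximal antichain $A\in V$ of that forcing only involves a set $Z\in V$ of at most $\aleph_1$ coordinates, as computed in $V$. If $q\in V[G]$ is a countable partial function from $\theta$ to $2$, then $q\rest Z\in V$, because no reals were added. So $q$ is compatible with a member of $A$, which proves the claim. Put $V_1=V[h]$. Then $W$ witnesses Proposition~\ref{p:univ}(3) over $V_1$.

Obtain $V_2$ by forcing with $\Add(\kappa,\theta)$ and then with $\Add(\omega_1,\theta)$. Both $V_1$ and $V_2$ satisfy $\CH$, $2^{\aleph_1}=2^{\aleph_2}=2^{\aleph_3}=\aleph_4$, and $\GCH$ above $\aleph_3$. In $V_2$, the tree $({}^{<\kappa}2)^V$ has $\kappa$ nodes and $\theta$ cofinal branches. In any outer model with $\cf(\kappa)=\omega$, each such branch is determined by countably many of its nodes, so $|\kappa|^{\aleph_0}\ge|\theta|$ there. Hence Proposition~\ref{p:univ}(4) fails over $V_2$.
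\end{proof}

Among $\theta$-c.c.\ forcings, the value $(2^\lambda)^+$ in Theorem~\ref{t:main}(5) cannot be lowered in $\ZFC$ even if we give up $\CH$. The following argument is in the style of \cite{cummings}.

\begin{proposition}\label{p:sharp}
Let $\kappa\in\cK$, and suppose that $(f_\xi:\xi<\theta)$ is a sequence in ${}^\kappa\kappa$ that is strictly increasing modulo bounded sets. Then no $\theta$-c.c.\ forcing that preserves $\omega_1$ makes $\cf(\kappa)=\omega$ and $\theta=\omega_2$.
\end{proposition}

\begin{proof}
Suppose otherwise, and work in the extension. Let $c\subseteq\kappa$ be countable and cofinal. Since $\kappa$ is an increasing union of $\omega_1$ countable sets, there is a countable $X$ such that $I=\{\xi<\theta:f_\xi''c\subseteq X\}$ is unbounded in $\theta$. By the chain condition, the limit points of $I$ include a club from $V$. So some limit point $\alpha$ of $I$ has cofinality $\omega_1$ in $V$.

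Choose in $V$ a continuous increasing sequence $(\alpha_j:j<\omega_1)$ cofinal in $\alpha$. As $\kappa$ is regular and above $\omega_1$ in $V$, there is $\zeta_0<\kappa$ such that $f_{\alpha_j}(\zeta)$ is strictly increasing in $j$ for every $\zeta\ge\zeta_0$. For uncountably many $j$ we can pick $\xi_j\in I\cap[\alpha_j,\alpha_{j+1})$. For uncountably many of these $j$, one and the same $\zeta\in c\setminus\zeta_0$ satisfies
\[f_{\alpha_j}(\zeta)\le f_{\xi_j}(\zeta)<f_{\alpha_{j+1}}(\zeta).\]
The corresponding values $f_{\xi_j}(\zeta)$ are distinct elements of $X$, a contradiction.
\end{proof}

If $\mathfrak b_\kappa=2^\kappa$, such a sequence exists for every regular $\theta$ with $\kappa<\theta\le2^\kappa$. This hypothesis is consistent with $2^\kappa$ arbitrarily large \cite{cs}. Under it, if $\kappa=\max\cK$, then $(2^\kappa)^+$ is the least $\theta$ for which an $\omega_1$-preserving $\theta$-c.c.\ forcing makes $\theta=\omega_2$ and makes all members of $\cK$ $\omega$-cofinal.

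Apart from Corollaries~\ref{c:sch} and~\ref{c:L} and Proposition~\ref{p:sharp}, we do not determine which $\theta$ can become $\omega_2$ in extensions where $\CH$ fails. For $\cK=\emptyset$, Jakob and Krueger \cite[Section 7]{jk} give a $\theta$-c.c.\ collapse whenever $\cf([\rho]^\omega)<\theta$ for all $\rho<\theta$. A complete answer would have to decide whether $\aleph_{\omega+1}$ can become $\omega_2$. This problem of Bukovsk\'y and Copl\'akov\'a-Hartov\'a \cite{bc} is, as far as we know, open.

\section{Semiproperness and subcompleteness}

We end with two properties relevant to iteration. The first shows that $\bbP$ is optimal for semiproperness as well; compare \cite[Section 6]{dbv}.

\begin{proposition}
If some semiproper forcing makes all members of $\cK$ $\omega$-cofinal, then $\bbP(\cK,\theta)$ is semiproper.
\end{proposition}

\begin{proof}
Let $\bbQ$ be such a forcing. Let $M\prec H_\chi$ be countable with $\bbQ\in M$, let $p\in\bbP\cap M$, and put $\delta=M\cap\omega_1$. Enumerate as $(\dot\alpha_n:n<\omega)$ the $\bbP$-names in $M$ for countable ordinals, and let $D_n=\{q\le p:q\Vdash\dot\alpha_n<\delta\}$.

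Take a generic $H\subseteq\bbQ$ containing an $(M,\bbQ)$-semigeneric condition, and put $X=M[H]\cap V$. Then $X$ is a countable elementary submodel of $H_\chi^V$ with $X\cap\omega_1=\delta$, and $X\cap\kappa$ is cofinal in $\kappa$ for every $\kappa\in\cK\cap X$. In $V[H]$, choose an $X$-generic filter $F\ni p$. It meets every $D_n$, so by Lemma~\ref{l:generic} the assignment $g_F$ is a solution of $\bigwedge_n\bigvee D_n$. Hence some condition forces that $\dot G$ meets every $D_n$. This condition is $(M,\bbP)$-semigeneric and compatible with $p$.
\end{proof}

For subcompleteness we use the terminology of \cite{jensen}; the notions and results needed here are also stated in \cite[Section 2]{minden}. Let $\delta$ be the least size of a dense subset of $\bbP$, and let $\Theta$ be large. Suppose that
\begin{itemize}
\item $N=L_\tau[A]\supseteq H_\Theta$ is a model of $\ZFC^-$ with $\Theta<\tau$;
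\item $\sigma:\bar N\prec N$, where $\bar N$ is countable, transitive and full;
\item $\sigma(\bar z)=z=(s,\bbP,\Theta)$ for some set $s$, and $\bar G$ is $\bar N$-generic for $\sigma^{-1}(\bbP)$.
\end{itemize}
Write $C_\nu(\sigma)$ for the Skolem hull of $\nu\cup\ran(\sigma)$ in $N$. For infinite $\nu\in\ran(\sigma)$, it equals $\{f(\alpha):f\in\ran(\sigma),\ \alpha<\nu\}$. The forcing is \emph{subcomplete} if in this situation some condition forces that there is $\sigma':\bar N\prec N$ with
\[\sigma'(\bar z)=z,\qquad C_\delta(\sigma')=C_\delta(\sigma),\qquad \sigma'\,{}''\bar G\subseteq\dot G.\]
We need two results of Jensen.
\begin{enumerate}[label=(J\arabic*)]
\item If $\nu\in\ran(\sigma)$ is an infinite cardinal and $\nu^+<\Theta$, then the transitive collapse of $C_\nu(\sigma)$, being a liftup of $\bar N$, is almost full.
\item (Transfer lemma.) Let $N_1$ be almost full and let $k:N_1\prec N_0$ be cofinal. Let $\cL_1$ be an $\in$-theory on the least admissible set over $N_1$ that is $\Sigma_1$-definable from $N_1$ and parameters in $N_1$. Let $\cL_0$ have the same definition from $N_0$ and the $k$-images of the parameters. If $\cL_1$ is consistent, then so is $\cL_0$.
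\end{enumerate}

\begin{proposition}
If all members of $\cK$ exceed $2^{\aleph_0}$, then $\bbP(\cK,\theta)$ is subcomplete.
\end{proposition}

\begin{proof}
We work in the situation above. The objects $\theta$, $\cK$, $\delta$ and a suitable $\chi$ much smaller than $\Theta$ are definable from $\bbP$, so they lie in $\ran(\sigma)$. Bars denote preimages. The conditions that fix $g(\kappa,0)$ show that $\delta\ge\kappa$ for $\kappa\in\cK$. The conditions that fix the whole sequence $(g(2,n):n<\omega)$ show that $\delta\ge2^{\aleph_0}$.

Put $C_0=C_\delta(\sigma)$ and $C_1=C_{2^{\aleph_0}}(\sigma)$. For $j<2$, let $k_j:N_j\to C_j$ invert the transitive collapse, and let $\sigma_j=k_j^{-1}\circ\sigma$. The map $k=k_0^{-1}\circ k_1$ is a cofinal elementary embedding with $k\circ\sigma_1=\sigma_0$. As $H_{\omega_1}\subseteq C_1$, we have $\bar N\in N_1$, and $k$ fixes $\bar N$ and its elements. Let $\cL_j$ be the $\in$-theory with a constant $\pi$ whose additional axioms say:
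\begin{itemize}
\item $\pi:\bar N\prec N_j$ and $\pi(\bar z)=\sigma_j(\bar z)$;
\item every element of $N_j$ is $\pi(f)(\alpha)$ for some $f\in\bar N$ and $\alpha<\pi(\bar\delta)$;
\item $\pi''\bar\kappa$ is cofinal in $\pi(\bar\kappa)$ for every $\bar\kappa\in\bar\cK$.
\end{itemize}
The map $\sigma_1$ witnesses that $\cL_1$ is consistent. For the last axiom, argue as in Lemma~\ref{l:hull}, using that the members of $\cK$ exceed $2^{\aleph_0}$. By (J1) and (J2), $\cL_0$ is consistent. By Barwise completeness, a map $\pi$ satisfying the axioms of $\cL_0$ exists in a generic extension in which $N_0$ is countable.

Put $\sigma^*=k_0\circ\pi$. Since $k_0$ is the identity on $\delta+1$, we have $\sigma^*(\bar z)=z$ and $C_\delta(\sigma^*)=C_0$. For the same reason, $X=\ran(\sigma^*)\cap H_\chi$ is cofinal in every $\kappa\in\cK\cap X$. The filter $F=\sigma^*{}''\bar G$ is $X$-generic, so by Lemma~\ref{l:generic} the assignment $g_F$ is a solution of $\sigma^*(\bar q)$ for every $\bar q\in\bar G$.

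Back in $V$, enumerate $\bar N$ and $\bar G$ in type $\omega$. Let $T$ be the tree of finite attempts to construct simultaneously
\begin{itemize}
\item an elementary map $\sigma':\bar N\to C_0$ with $\sigma'(\bar z)=z$;
\item for each $u\in\bar N$, a pair $(f,\alpha)\in\bar N\times\delta$ with $\sigma'(f)(\alpha)=\sigma(u)$;
\item for each $\bar q\in\bar G$, an infinite branch of $\sigma'(\bar q)$.
\end{itemize}
We require that the labels of the nodes chosen in the last item be compatible, and we label an attempt by their union. Each requirement involves only finitely many choices, so the infinite branches of $T$ give exactly the completed constructions.

By the previous paragraph, $g_F$ is a solution of $T$. So $T$ is consistent, and some condition forces $\dot g\models T$. A witnessing branch in the extension gives $\sigma':\bar N\prec N$ with $\sigma'(\bar z)=z$, with $C_\delta(\sigma')=C_0$, and with $g\models\sigma'(\bar q)$ for all $\bar q\in\bar G$. By Corollary~\ref{c:generic}, $\sigma'\,{}''\bar G\subseteq G$.
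\end{proof}

\end{document}
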